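\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\bar{\mathbb{R}}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Expansions by finitely generated linear groups]{Expansions of the real field by finitely generated subgroups of $\Gl_n(\C)$}
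\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated subgroup of $\Gl_n(\C)$ that is not virtually abelian. We show that $(\R,<,+,\cdot,G)$ defines the set of integers if $n=2$, if the traces of $G$ are algebraic, or if $G$ is virtually solvable. No discreteness is assumed. This settles the non-abelian part of a conjecture of Hieronymi, Walsberg and Xu in these cases, and proves the whole conjecture for subgroups of $\Sl_2(\R)$ and $\SO_3(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $\Rb$ for the ordered field of real numbers, and view $\Gl_n(\C)$ as a subset of $\R^{2n^2}$. We ask which finitely generated subgroups $G$ of $\Gl_n(\C)$ define $\Z$ over $\Rb$. Hieronymi, Walsberg and Xu \cite{HWX} answered this for discrete groups. Our main result makes no topological assumption on $G$.

\begin{thmA}
Let $G$ be a finitely generated subgroup of $\Gl_n(\C)$. Then $(\Rb,G)$ defines $\Z$ in each of the following cases.
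\begin{enumerate}
\item $G$ contains a non-diagonalizable matrix.
\item $G$ has a subgroup that is not virtually abelian and whose elements have algebraic traces.
\item $G$ has a subgroup whose Zariski closure has $\PGl_2(\C)$ as an algebraic quotient.
\end{enumerate}
In the first two cases $(\C,+,\cdot,G)$ already defines $\Z$.
\end{thmA}

\noindent Call a group of matrices \textbf{virtually diagonalizable} if it has a subgroup of finite index that is conjugate to a group of diagonal matrices. Such a group is virtually abelian.

\begin{corA}
Let $G$ be a finitely generated subgroup of $\Gl_n(\C)$ that is not virtually diagonalizable. Suppose that $n=2$, or that the traces of $G$ are algebraic, or that $G$ is virtually solvable. Then $(\Rb,G)$ defines $\Z$.
\end{corA}

\noindent This covers finitely generated groups over number fields, whether arithmetic or thin. Theorem A also covers every free group of rotations of $\R^3$ of finite rank at least two, even when the generators are chosen generically. Such groups contain no infinite discrete subgroup. The solvable case was singled out in \cite{HWX}, where it is noted that these groups interpret arithmetic but that definability of $\Z$ does not follow directly. Finite generation cannot be omitted. If $A$ is the field of real algebraic numbers, then $\Sl_2(A)$ satisfies (1), (2) and (3), but it is definable in $(\Rb,A)$, which does not define $\Z$ by A.~Robinson \cite{ARob}.\newline

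\noindent The criteria for definability of $\Z$ in \cite{H,FHM,HM} start from a discrete set, a nowhere dense set, or a projection of a closed set. A dense group of rotations provides no obvious set to which they apply. We use the following new criterion, in which nothing is assumed about the topology of the parameter set.

\begin{thmB}
Let $\mathscr{R}$ be an expansion of $\Rb$, let $(F_c)$ be a definable family of finite subsets of $\R$, and let $I$ be a nonempty bounded open interval. Suppose that for every $\epsilon>0$ some $F_c$ meets every open subinterval of $I$ of length $\epsilon$. Then $\mathscr{R}$ defines $\Z$.
\end{thmB}

\noindent The proof of Theorem A runs as follows. In cases (1) and (2) we define a set that contains $\Q$ and lies in a finitely generated field. Results of Poonen and J.~Robinson then yield $\Z$. In case (2) the set comes from a counting argument of the kind used by Edgar and Miller \cite{EM} and in sum-product theory \cite{BKT}. Case (3) reduces to subgroups of $\Sl_2(\C)$. There, for diagonal $a$, the matrices $uau^{-1}$ and $u^{-1}au$ are conjugate by a diagonal matrix. Iterating this symmetry is the idea behind Horowitz's large families of non-conjugate words with equal traces \cite{Hor}. We use it to attach to a single element of $G$ a definable set that records many prescribed numbers. The unit equation shows that this set is finite, and Theorem B applies.\newline

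\noindent We now describe earlier work. Let $\mathbb{U}$ be the unit circle. The \textbf{open core} of an expansion of $\Rb$ is its reduct generated by the open definable sets. By van den Dries \cite{vdD}, $(\Rb,\lambda^{\Z})$ does not define $\Z$. If $\Gamma$ is a finitely generated dense subgroup of $\R_{>0}$ or of $\mathbb{U}$, then the open core of $(\Rb,\Gamma)$ is $\Rb$; see \cite{vdDG,BZ,BEG,BH}. Further subgroups of $\C^\times$ are studied by Caulfield \cite{Cau}. Hieronymi and Walsberg \cite{HW} recently proved Miller's conjecture: if $\Z$ is not definable, then every set definable in the open core has interior or is nowhere dense. This does not tell us which groups define $\Z$.

Let $\Rb_{\mathrm{Pow}}$ be $\Rb$ with all real power functions, and let $S_\alpha=\{e^{t+i\alpha t}:t\in\R\}$. The following is proposed in \cite{HWX}.

\begin{conj}[Hieronymi, Walsberg and Xu]
If $G\le \Gl_n(\C)$ is finitely generated, then either $(\Rb,G)$ defines $\Z$, or its open core is a reduct of $\Rb_{\mathrm{Pow}}$ or of some $(\Rb,S_\alpha)$ with $\alpha>0$.
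\end{conj}

\noindent Corollary A reduces the conjecture to groups of diagonal matrices, both for $n=2$ and for groups with algebraic traces. In two settings we obtain a complete classification.

\begin{corB}
Let $G$ be a finitely generated subgroup of $\Sl_2(\R)$, $\SU_2$ or $\SO_3(\R)$. Then $(\Rb,G)$ defines $\Z$ if and only if $G$ is not virtually diagonalizable. If $G$ is virtually diagonalizable, then the open core of $(\Rb,G)$ is $\Rb$ or $(\Rb,\lambda^{\Z})$ for some $\lambda>1$. In particular, the conjecture holds for $G$.
\end{corB}

\begin{corC}
Let $G$ be a finitely generated subgroup of $\Gl_n(\C)$ with algebraic traces. If $G$ is virtually diagonalizable, then $(\C,+,\cdot,G)$ is stable. Otherwise it defines $\Z$.
\end{corC}

\noindent The stability in Corollary C is a known consequence of the Mordell--Lang theorem for tori; the converse is the new part. We do not prove the conjecture in full. We do not treat general diagonal groups, nor all groups of higher rank with transcendental traces. Section~\ref{sec:higher} handles one class of the latter and states a remaining question.

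\section{Notation and Conventions}

\noindent Definability is always with parameters. Every set definable in $(\C,+,\cdot,G)$ is definable in $(\Rb,G)$. Conjugating $G$ by a fixed matrix changes neither collection of definable sets, and we do so freely. Zariski closures are taken over $\C$ unless we say otherwise. The entries of a matrix $g$ are written $g_{ij}$. The \textbf{traces} of a group are the traces of its elements. A \textbf{gap} of a finite subset of $\R$ is an open interval between two consecutive elements.

\section{Finitely generated rings and fields}

\noindent We collect the facts from group theory and arithmetic that we need.

\begin{fact}\label{f:free}
Suppose $G\le\Gl_n(\C)$ is not virtually diagonalizable and all its elements are diagonalizable. Then $G$ contains a free group of rank two.
\end{fact}

\noindent Indeed, commuting diagonalizable matrices are simultaneously diagonalizable, so $G$ is not virtually abelian. By a theorem of Mal'tsev it is then not virtually solvable (see \cite[Lemma 3.7]{HWX}), and Tits' alternative \cite{Tits} applies.

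\begin{fact}[Lang \cite{Lang}]\label{f:unit}
If $R$ is a finitely generated subring of $\C$, then $x+y=1$ has only finitely many solutions in units of $R$.
\end{fact}

\begin{fact}[J.~Robinson \cite{JRob}]\label{f:julia}
Every number field defines $\Z$.
\end{fact}

\noindent Let $K$ be a finitely generated subfield of $\C$ containing $\sqrt{-1}$. The algebraic numbers in $K$ form a number field $K_0$. Let $\langle\!\langle r,s,t\rangle\!\rangle$ be the quadratic form $\langle 1,r\rangle\otimes\langle 1,s\rangle\otimes\langle 1,t\rangle$ in eight variables.

\begin{fact}[{Poonen \cite[Section 3]{Poo}}]\label{f:poonen}
There are $\alpha,\beta\in\Q$ with the following properties.
\begin{enumerate}
\item Every solution in $K^2$ of $y^2=x^3+\alpha x+\beta$ lies in $K_0^2$.
\item Let $S$ be the set of quotients of two numbers of the form $x/y$, where $(x,y)\in K^2$ is a solution with $xy\ne0$. For each $t\in K\setminus K_0$ there are $s_1,s_2,s_3\in S$ such that $\langle\!\langle s_1,s_2,t-s_3\rangle\!\rangle$ has no nontrivial zero over $K$.
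\end{enumerate}
\end{fact}

\noindent Poonen uses this to define $K_0$ in $K$. His definition still works when the quantifiers range over a suitable subset of $K$.

\begin{lem}\label{l:sandwich}
Suppose $\Q\subseteq Y\subseteq K$, where $K$ is a finitely generated subfield of $\C$. Then $(\C,+,\cdot,Y)$ defines $\Z$.
\end{lem}

\begin{proof}
Enlarge $K$ so that $\sqrt{-1}\in K$, and let $\omega_1,\dots,\omega_d$ be a basis of $K_0$ over $\Q$. After replacing $Y$ by $\omega_1Y+\dots+\omega_dY$ we have $K_0\subseteq Y\subseteq K$. The equation in Fact~\ref{f:poonen} has the same solutions in $Y^2$ as in $K^2$, so $S$ is definable.

Let $Y_0$ be the set of $t\in Y$ such that for all $s_1,s_2,s_3\in S$ the form $\langle\!\langle s_1,s_2,t-s_3\rangle\!\rangle$ has a nontrivial zero in $Y^8$. Fact~\ref{f:poonen}(2) gives $Y_0\subseteq K_0$. Since $K_0$ is totally imaginary, every quadratic form in eight variables over $K_0$ has a nontrivial zero by the Hasse--Minkowski theorem. Hence $Y_0=K_0$, and Fact~\ref{f:julia} applies.
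\end{proof}

\subsection{Non-diagonalizable elements}
We can now prove case (1) of Theorem A. The computation with Jordan blocks is the one in \cite[Lemma 4.1]{HWX}.

\begin{prop}\label{p:jordan}
If $G\le \Gl_n(\C)$ is finitely generated and contains a non-diagonalizable matrix $a$, then $(\C,+,\cdot,G)$ defines $\Z$.
\end{prop}

\begin{proof}
We may assume that $a$ is in Jordan form and that its first block has size at least two and eigenvalue $\lambda$. Then $\lambda(a^j)_{12}/(a^j)_{11}=j$ for all $j\in\Z$. So the definable set
\[
\{\lambda g_{12}/g_{11}: g\in G,\ g_{11}\neq0\}
\]
contains $\Z$. It lies in the field generated by the entries of $G$, which is finitely generated. Apply Lemma~\ref{l:sandwich} to the set of quotients of its elements.
\end{proof}

\section{The case of algebraic traces}

\begin{prop}\label{p:alg}
Suppose $G\le\Gl_n(\C)$ is finitely generated and has a subgroup that is not virtually abelian and has algebraic traces. Then $(\C,+,\cdot,G)$ defines $\Z$.
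\end{prop}

\begin{proof}
By Proposition~\ref{p:jordan} we may assume that all elements of $G$ are diagonalizable. By Fact~\ref{f:free} there is a free subgroup $F=\langle a,b\rangle$ of rank two with algebraic traces. Let $K$ be the field generated by the entries of $G$. Let $K_0$ be the number field of its algebraic elements, and set $d=[K_0:\Q]$. Let $X\subseteq K_0$ be the set of traces of $F$, and let $X_m$ be the set of traces of words of length at most $m$.

We first bound $|X_m|$ from below. Choose $g_1,\dots,g_N\in F$ whose linear span contains $F$, and let $l$ bound their lengths. Suppose that $g,h\in F$ satisfy $\tr(gg_i)=\tr(hg_i)$ for all $i$. Then $\tr(gx)=\tr(hx)$ for all $x\in F$. Put $z=h^{-1}g$ and take $x=z^jh^{-1}$. This gives $\tr(z^{j+1})=\tr(z^j)$, so all powers of $z$ have trace $n$. Thus $z$ is unipotent. As $z$ is diagonalizable, $g=h$. Therefore
\begin{equation}\label{e:lower}
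|X_{m+l}|^N\ge 2^m \quad\text{for all } m.
\end{equation}

Next we bound the elements of $X_m$. By the Nullstellensatz there is a $\bar\Q$-algebra homomorphism to $\bar\Q$ from the algebra generated by the entries of $a^{\pm1}$ and $b^{\pm1}$. It fixes every element of $X$. So we may compute $X_m$ from two matrices with algebraic entries. Hence there are positive integers $C,D$ such that, for $m\geq 1$ and $x\in X_m$, the number $D^mx$ is an algebraic integer whose conjugates have absolute value at most $C^m$. For $B\ge1$, the number of integers of $K_0$ with all conjugates bounded by $B$ is $O(B^d)$. It follows that for fixed $t_1,\dots,t_r\in K_0$,
\begin{equation}\label{e:upper}
|t_1X_m+\dots+t_rX_m|=O(C^{dm})\quad\text{as } m\to\infty.
\end{equation}

Call $(t_1,\dots,t_r)\in K_0^r$ \emph{separating} if $(x_1,\dots,x_r)\mapsto\sum_i t_ix_i$ is injective on $X^r$. By \eqref{e:lower} and \eqref{e:upper}, a separating tuple has $r\le Nd\log_2C$. Fix one of maximal length, and let $t\in K_0$. As $(t_1,\dots,t_r,-t)$ is not separating, there are distinct tuples $(x_1,\dots,x_r,x)$ and $(x_1',\dots,x_r',x')$ in $X^{r+1}$ with
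\[
t(x-x')=\sum_{i=1}^r t_i(x_i-x_i').
\]
Here $x\ne x'$, because $(t_1,\dots,t_r)$ is separating.

Now let $Y$ be the set of all numbers $\sum_i t_i(x_i-x_i')/(x-x')$, where $x_i,x_i',x,x'$ are traces of elements of $G$ and $x\neq x'$. Then $Y$ is definable and $K_0\subseteq Y\subseteq K$. Apply Lemma~\ref{l:sandwich}.
\end{proof}

\section{Families of finite sets}

\noindent In this section we prove Theorem B. We construct a definable family whose members approximate every nonempty finite subset of $[0,1]$. The passage to quotient sets in Lemma~\ref{l:good} follows an idea from \cite{FHM}, and the coding by nested intervals follows \cite{H}. The additional difficulty here is that all scales must come from a single set $F_c$.

After an affine change of coordinates $I=(0,1)$. Replace $F_c$ by $(F_c\cap I)\cup\{0,1\}$. Fix $c$, $\delta>0$ and $z\in\R$. For $t\ge4$, let $W_t$ be the set of points of $[z,z+t^2\delta]$ that are left endpoints of gaps of $F_c$ of length at least $\delta$. Put
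\[
E_t=\{1,2\}\cup\Big([1,2]\cap\Big\{\frac{x-x'}{y-y'}:x,x',y,y'\in W_t,\ y\ne y'\Big\}\Big).
\]
The sets $E_t$ increase with $t$. Distinct points of $W_t$ are at distance at least $\delta$, so $|W_t|\le t^2+1$ and $|E_t|\le t^9$. Call $(c,\delta,z,t_0,t_1)$ \textbf{good} if $4\le t_0\le t_1$ and, for all $t\in[t_0,t_1]$, every gap of $E_t$ has length at most $1/t$.

\begin{lem}\label{l:good}
For every $M\ge1$ there are good tuples with $t_1=t_0^M$ and $t_0$ arbitrarily large.
\end{lem}

\begin{proof}
Put $\eta=1/(20M)$. Take $m_0$ large, so that in particular $\sum_{m\ge m_0}m^{-1-\eta}<1/2$. Choose $c$ such that all gaps of $F_c$ are shorter than $1/(2m_0)$. The lengths of the gaps sum to $1$. Hence for some $m\ge m_0$ the $m$th largest gap has length at least $\delta:=m^{-1-\eta}$. Let $x_1<\dots<x_m$ be left endpoints of gaps of length at least $\delta$.

Choose $i$ maximizing $x_i-2i/m$. Comparison with the index $1$ gives $i\le m/2+1$, and maximality gives
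\begin{equation}\label{e:sun}
x_{i+j}\le x_i+2j/m\quad\text{for } 0\le j\le m/2-1.
\end{equation}
Set $z=x_i$ and $t_0=m^{5\eta}$, and let $t\in[t_0,t_0^M]$. Then $t^2\le\sqrt m$, so \eqref{e:sun} applies to $j=\lfloor t^2\delta m/2\rfloor$. Thus $x_i,\dots,x_{i+j}\in W_t$, and
\[
w:=|W_t|\ge t^2m^{-\eta}/2\ge t^{9/5}/2 .
\]

Let $s\in[1,2]$. The numbers $x+sy$ with $(x,y)\in W_t^2$ lie in an interval of length $3t^2\delta$. So there are distinct pairs $(x,y),(x',y')\in W_t^2$ with
\[
|(x-x')+s(y-y')|\le\frac{3t^2\delta}{w^2-1}\le 24\,\delta\, t^{-8/5}<\frac{\delta}{2t},
\]
provided $m_0$ is large enough. This forces $y\neq y'$, so $|y-y'|\ge\delta$. Hence $(x'-x)/(y-y')$ is at distance less than $1/(2t)$ from $s$. In particular, $s$ is not the midpoint of a gap of $E_t$ longer than $1/t$.
\end{proof}

\begin{lem}\label{l:gap}
Fix a good tuple and $t\in[t_0,t_1]$. Every closed interval $J\subseteq[1,2]$ of length at least $4/t$ contains a gap of $E_t$ of length at least $2t^{-10}$.
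\end{lem}

\begin{proof}
At most two gaps meet $J$ without lying in it. So the gaps inside $J$ have total length at least $2/t$, and there are at most $t^9$ of them.
\end{proof}

\noindent We next define a set of widely spaced scales. For $x\in[1,2]$ put
\begin{align*}
T(x)&=\{t\in[t_0,t_1]:\dist(x,E_t)\le t^{-121}\},\\
\Lambda(x)&=\{t\in T(x): s^{12}<t\text{ for all } s\in T(x)\text{ with } s<t\}.
\end{align*}
Only finitely many points occur in the sets $E_t$, and each occurs for a closed half-line of values of $t$. Therefore $T(x)$ is closed. Any two elements $s<t$ of $\Lambda(x)$ satisfy $s^{12}<t$, so $\Lambda(x)$ is finite.

\begin{lem}\label{l:scales}
Fix $N\geq 1$ and a good tuple with $t_1=t_0^M$, where $M=(121\cdot122)^N$. Then $|\Lambda(x)|\ge N$ for some $x\in[1,2]$.
\end{lem}

\begin{proof}
Let $s_0=t_0$ and $s_{k+1}=s_k^{121\cdot122}$, so that $s_N=t_1$. We construct closed intervals $[1,2]=J_0\supseteq\dots\supseteq J_N$ such that $J_k$ has length at least $4/s_k$, and every $x\in J_{k+1}$ satisfies
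\begin{equation}\label{e:alt}
T(x)\cap[s_k,s_k^{12}]=\emptyset\quad\text{and}\quad s_k^{121}\in T(x).
\end{equation}

Suppose $J_k$ is given, and write $s=s_k$. By Lemma~\ref{l:gap}, $J_k$ contains a gap of $E_{s^{12}}$ of length at least $2s^{-120}$. Let $J$ be the closed middle half of this gap. For $x\in J$ and $t\in[s,s^{12}]$ we have
\[
\dist(x,E_t)\ge s^{-120}/2>t^{-121}.
\]
This gives the first half of \eqref{e:alt}. Put $u=s^{121}$. As $J$ has length at least $4/u$, it contains a gap $(\alpha,\beta)$ of $E_u$ of length at least $2u^{-10}$. Let $J_{k+1}=[\alpha,\alpha+u^{-121}]$. This interval has length at least $4/s_{k+1}$, and $u\in T(x)$ for each of its points $x$.

Now take $x\in J_N$. For $k<N$, the least element of $T(x)\cap[s_k,\infty)$ lies in $(s_k^{12},s_{k+1})$ by \eqref{e:alt}. All smaller elements of $T(x)$ are below $s_k$, so it belongs to $\Lambda(x)$.
\end{proof}

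\noindent For $y\in[1,2)$, let $\pi_t(y)=(y-\alpha)/(\beta-\alpha)$, where $\alpha\le y<\beta$ and $\alpha,\beta$ are consecutive in $E_t$. Let $\mathcal Z$ be the family of all sets
\[
\{\pi_t(y):t\in\Lambda(x)\},
\]
as $c,\delta,z,t_0,t_1,x,y$ vary. It is a definable family of subsets of $[0,1]$.

\begin{lem}\label{l:code}
Let $A\subseteq[0,1]$ be finite and nonempty, and let $0<\epsilon<1$. Some member of $\mathcal Z$ has Hausdorff distance at most $\epsilon$ from $A$.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:good} and \ref{l:scales} there are a good tuple with $t_0\ge1/\epsilon$ and a point $x$ such that $\Lambda(x)=\{r_1<\dots<r_m\}$ with $m\ge|A|$. List $A$ as $a_1,\dots,a_m$, allowing repetitions. We construct closed intervals $[1,2]=I_0\supseteq\dots\supseteq I_m$ such that, for $k\geq 1$, the interval $I_k$ has length $r_k^{-11}$ and $|\pi_{r_k}(y)-a_k|\le\epsilon$ on $I_k$.

The length of $I_{k-1}$ is at least $4/r_k$. This is clear for $k=1$, and otherwise follows from $r_k>r_{k-1}^{12}$. So $I_{k-1}$ contains a gap of $E_{r_k}$ of length at least $2r_k^{-10}$. The points $y$ of this gap with $|\pi_{r_k}(y)-a_k|\le\epsilon$ form an interval of length at least $2\epsilon r_k^{-10}\ge2r_k^{-11}$. Choose $I_k$ inside it. Any $y\in I_m$ gives the required member of $\mathcal Z$.
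\end{proof}

\begin{proof}[Proof of Theorem B]
Let $P$ be the set of $r\in(0,1]$ such that for every $\epsilon>0$ there is $Z\in\mathcal Z$ with the following two properties:
\begin{itemize}
\item $Z$ meets $[0,\epsilon)$;
\item for each $w\in Z$ with $w\le1-\epsilon$ there is $w'\in Z$ with $|w'-w-r|<\epsilon$.
\end{itemize}
The set $P$ is definable. If $1/r$ is an integer, then $r\in P$ by Lemma~\ref{l:code}, applied to $\{0,r,2r,\dots,1\}$ and $\epsilon/3$.

Conversely, let $r\in P$ and $\epsilon<r/2$. Start at a point of $Z\cap[0,\epsilon)$ and apply the second property repeatedly. After $j\le2/r$ steps we reach a point of $(1-\epsilon,1]$. Thus $|jr-1|<(j+2)\epsilon$. Letting $\epsilon\to0$ shows that $jr=1$ for some integer $j$. So $P=\{1,1/2,1/3,\dots\}$, and $\Z$ is definable.
\end{proof}

\section{The case of rank one}

\noindent Case (3) of Theorem A will follow from the next proposition.

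\begin{prop}\label{p:sl2}
Let $G$ be a Zariski dense subgroup of $\Sl_2(\C)$. Suppose there is a finitely generated subring $R$ of $\C$ that contains $g_{ij}g_{kl}$ for all $g\in G$ and all indices $i,j,k,l$. Then $(\Rb,G)$ defines $\Z$.
\end{prop}

\noindent The hypothesis survives conjugation of $G$ and enlargement of $R$. We assume it until the proposition is proved.

\subsection{A definable family of finite sets}
Suppose that $G$ contains $a=\diag(\lambda,\lambda^{-1})$ with $\tau:=\tr(a)\notin\{0,2,-2\}$. Put $\mu=\lambda-\lambda^{-1}\ne0$, and enlarge $R$ so that it contains $\lambda^{\pm1}$ and $\tau^{-1}$. For $u\in\Sl_2(\C)$ we compute
\begin{equation}\label{e:conj}
uau^{-1}=\begin{pmatrix}\lambda^{-1}+\mu u_{11}u_{22}&-\mu u_{11}u_{12}\\ \mu u_{21}u_{22}&\lambda-\mu u_{11}u_{22}\end{pmatrix}.
\end{equation}
So the definable set $\mathcal C=\{gag^{-1}:g\in G\}$ consists of matrices over $R$. When $u_{11}u_{22}\neq0$, put
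\[
d_u=\diag(-u_{22},u_{11}).
\]

\begin{lem}\label{l:swap}
Let $u\in G$ with $u_{11}u_{22}\ne0$, and let $v\in\langle a,uau^{-1}\rangle$. Then $d_u(vav^{-1})d_u^{-1}\in\mathcal C$.
\end{lem}

\begin{proof}
Applying \eqref{e:conj} to $u^{-1}$ gives
\[
u^{-1}au=\begin{pmatrix}\lambda^{-1}+\mu u_{11}u_{22}&\mu u_{22}u_{12}\\ -\mu u_{21}u_{11}&\lambda-\mu u_{11}u_{22}\end{pmatrix}=d_u(uau^{-1})d_u^{-1}.
\]
Also $d_u$ commutes with $a$. Hence $v'=d_uvd_u^{-1}$ lies in $\langle a,u^{-1}au\rangle\subseteq G$, and $d_u(vav^{-1})d_u^{-1}=v'av'^{-1}$.
\end{proof}

\noindent For $x\in\mathcal C$ with $x_{12}x_{21}\ne0$, define
\[
F_x=\{u_{11}: u\in\mathcal C,\ u_{11}u_{22}\ne0,\ d_uxd_u^{-1}\in\mathcal C\}.
\]
These sets form a definable family of subsets of $\C$.

\begin{lem}\label{l:finite}
Each $F_x$ is finite.
\end{lem}

\begin{proof}
Let $R'=R[1/(x_{12}x_{21})]$. Take $u$ as in the definition of $F_x$, and put $z=u_{11}/u_{22}$. The off-diagonal entries of $d_uxd_u^{-1}$ are $-z^{-1}x_{12}$ and $-zx_{21}$. Both lie in $R$, so $z$ is a unit of $R'$. Since $u_{22}\in R$ and $u_{22}(1+z)=\tau$ is a unit, $u_{22}$ is a unit of $R'$. So is $u_{11}=zu_{22}$. Now $u_{11}/\tau+u_{22}/\tau=1$, and Fact~\ref{f:unit} leaves finitely many possibilities for $u_{11}$.
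\end{proof}

\subsection{Chains of dense subgroups}
We now show that the sets $F_x$ can be made to approximate an interval. We use two more facts.

\begin{fact}[{\cite[Theorem A]{HWX}}]\label{f:discrete}
A discrete subgroup of $\Gl_n(\C)$ that is not virtually abelian defines $\Z$ over $\Rb$.
\end{fact}

\begin{fact}[{Breuillard and Gelander \cite[Theorem 2.1]{BG}}]\label{f:dense}
Let $L$ be a connected semisimple real Lie group with Lie algebra $\mathfrak l$. There is an open neighborhood $V$ of $0$ in $\mathfrak l$ such that $\langle\exp X,\exp Y\rangle$ is dense in $L$ whenever $X,Y\in V$ generate $\mathfrak l$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{p:sl2}]
By Fact~\ref{f:discrete} we may assume that $G$ is not discrete. Let $L$ be the identity component of the Euclidean closure of $G$, and let $\mathfrak l\ne0$ be its real Lie algebra. Then $G\cap L$ is dense in $L$. The complex subspaces $\mathfrak l+i\mathfrak l$ and $\mathfrak l\cap i\mathfrak l$ of $\mathfrak{sl}_2(\C)$ are invariant under $G$, hence under $\Sl_2(\C)$. So $\mathfrak l$ is either $\mathfrak{sl}_2(\C)$ or a real form of it. In particular, $L$ is semisimple, and every nonempty open subset of $L$ is Zariski dense in $\Sl_2(\C)$.

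Let $V$ be as in Fact~\ref{f:dense}. Choose $X\in V$ such that $a=\exp X$ lies in $G$, the trace of $a$ is not $0$ or $\pm2$, and $\det X\notin\R$ if $\mathfrak l=\mathfrak{sl}_2(\C)$. This is possible because the last two conditions are open and are satisfied arbitrarily close to $0$. After conjugating, $X=\diag(\xi,-\xi)$ with $\xi\ne0$. We use the notation of the previous subsection for this $a$.

\medskip\noindent\emph{Claim.} If $u\in L$ has no zero entry and $Y:=uXu^{-1}\in V$, then $\langle a,uau^{-1}\rangle$ is dense in $L$.

\medskip\noindent We have $Y_{12}=-2\xi u_{11}u_{12}\neq 0$ and $Y_{21}=2\xi u_{21}u_{22}\neq 0$. It follows that $X,Y,[X,Y]$ is a basis of $\mathfrak{sl}_2(\C)$ over $\C$. Let $\mathfrak m\subseteq\mathfrak l$ be the real Lie algebra generated by $X$ and $Y$. If $\mathfrak l$ is a real form, then $\mathfrak m=\mathfrak l$ by dimension. Suppose $\mathfrak l=\mathfrak{sl}_2(\C)$. Then $\mathfrak m\cap i\mathfrak m$ is an ideal of $\mathfrak l$. If it were zero, $\mathfrak m$ would be a real form, and the value $-8\det X$ of the Killing form at $X$ would be real. So again $\mathfrak m=\mathfrak l$, and the claim follows from Fact~\ref{f:dense}.

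\medskip
Consider the $v\in L$ for which $u=vav^{-1}$ satisfies the hypotheses of the claim. They form an open set. It is nonempty: the condition $uXu^{-1}\in V$ holds for $v$ near the identity, and by \eqref{e:conj} the entries of $u$ are nonzero on a nonempty Zariski open set. Let $O$ be a connected component of this open set. By \eqref{e:conj}, the function $v\mapsto(vav^{-1})_{11}$ is not constant on $O$. Choose $\theta\in\{\operatorname{Re},\operatorname{Im}\}$ such that
\[
f(v)=\theta\big((vav^{-1})_{11}\big)
\]
is not constant on $O$. Then $f(O)$ contains a nonempty bounded open interval $I$.

Fix $N$, and cut $I$ into open subintervals $I_1,\dots,I_N$ of equal length. We construct subgroups
\[
G\cap L=H_0\supseteq H_1\supseteq\dots\supseteq H_N,
\]
each containing $a$ and dense in $L$. Given $H_{j-1}$, choose $v_j\in H_{j-1}\cap O$ with $f(v_j)\in I_j$. Put
\[
u_j=v_jav_j^{-1}\quad\text{and}\quad H_j=\langle a,u_jau_j^{-1}\rangle.
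\]
Then $H_j\subseteq H_{j-1}$, and $H_j$ is dense in $L$ by the claim.

Finally choose $v\in H_N\cap O$ and let $x=vav^{-1}$. Then $x\in\mathcal C$, and $x$ has no zero entry. For each $j$ we have $v\in H_j$, so Lemma~\ref{l:swap} shows that $(u_j)_{11}\in F_x$. Thus $\theta(F_x)$ meets each of $I_1,\dots,I_N$. As $N$ was arbitrary, Lemma~\ref{l:finite} and Theorem B show that $\Z$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem A]
Cases (1) and (2) are Propositions~\ref{p:jordan} and \ref{p:alg}. In case (3), let $\mathbf H$ be the Zariski closure of the given subgroup, and let $\pi:\mathbf H\to\PGl_2(\C)$ be a surjective morphism of algebraic groups. Let $G_1$ be the preimage of $\pi(G\cap\mathbf H)$ in $\Sl_2(\C)$. Then $G_1$ is Zariski dense in $\Sl_2(\C)$ and definable in $(\Rb,G)$.

Each function $g\mapsto g_{ij}g_{kl}$ on $\Sl_2(\C)$ descends to a regular function on $\PGl_2(\C)$. Its composition with $\pi$ is a polynomial in the matrix entries and the inverse of the determinant. Let $R$ be the ring generated by the coefficients of these finitely many polynomials and by the entries of $G$. Since $G$ is finitely generated, so is $R$. Proposition~\ref{p:sl2} applies to $G_1$ and $R$.
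\end{proof}

\begin{proof}[Proof of Corollary A]
By case (1) of Theorem A we may assume that every element of $G$ is diagonalizable. By Fact~\ref{f:free}, $G$ is then not virtually solvable. If its traces are algebraic, case (2) applies. If $n=2$, the image of $G$ in $\PGl_2(\C)$ is Zariski dense, because every proper algebraic subgroup of $\PGl_2(\C)$ is virtually solvable. So case (3) applies.
\end{proof}

\section{The virtually abelian case}

\noindent Suppose $G$ is virtually diagonalizable. The identity component $\mathbf T$ of its Zariski closure is a torus, and $G$ is a finite union of cosets of $G\cap\mathbf T$. So $G$ and $G\cap\mathbf T$ are definable from each other over $\C$. This is the reduction of \cite[Lemma 6.1]{HWX}.

\begin{proof}[Proof of Corollary B]
Suppose $G$ is not virtually diagonalizable. Since $\SO_3(\C)\cong\PGl_2(\C)$, the proof of Corollary A applies in all three cases, and $\Z$ is definable.

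Now suppose $G$ is virtually diagonalizable. We may assume that $G$ is infinite. Then $\mathbf T$ is one-dimensional, and a suitable eigenvalue gives an isomorphism $\mathbf T\to\C^\times$. Let $\Gamma$ be the image of $G\cap\mathbf T$. It is contained in $\R^\times\cup\mathbb U$. Being a group, it is contained in $\R^\times$ or in $\mathbb U$. In the first case we replace it by $\Gamma\cap\R_{>0}$, which has index at most two. Then $(\Rb,G)$ and $(\Rb,\Gamma)$ have the same definable sets.

Either $\Gamma=\lambda^{\Z}$ with $\lambda>1$, or $\Gamma$ is a finitely generated dense subgroup of $\R_{>0}$ or $\mathbb U$. By the results of \cite{vdD,vdDG,BZ,BEG,BH} recalled in the introduction, $\Z$ is not definable, and the open core is $(\Rb,\lambda^{\Z})$ or $\Rb$, respectively. Finally, $\lambda^{\Z}=S_\alpha\cap\R_{>0}$ for $\alpha=2\pi/\log\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary C]
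If $G$ is not virtually diagonalizable, then it contains a non-diagonalizable matrix or is not virtually abelian. Proposition~\ref{p:jordan} or Proposition~\ref{p:alg} applies. Otherwise we may assume that $G$ is a finitely generated subgroup of a torus. By Laurent \cite{Lau}, every subvariety of a power of the torus meets the corresponding power of $G$ in a finite union of cosets. By Pillay \cite{Pil}, this implies that $(\C,+,\cdot,G)$ is stable.
\end{proof}

\section{Groups of higher rank}\label{sec:higher}

\noindent Lemma~\ref{l:swap} is special to rank one. In higher rank one can sometimes use centralizers instead. The next result applies, for example, to free groups and other word-hyperbolic groups. It also covers complex matrix groups, viewed inside $\Gl_{2n}(\R)$.

\begin{prop}\label{p:hyp}
Let $G\le\Gl_n(\R)$ be finitely generated, and suppose that its Zariski closure in $\Gl_n(\R)$ is semisimple and not compact. If every element of infinite order has a virtually cyclic centralizer in $G$, then $(\Rb,G)$ defines $\Z$.
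\end{prop}

\begin{proof}
Suppose not. Let $g\in G$ have an eigenvalue $\lambda$ with $|\lambda|\ne1$. The group $\langle g\rangle$ has finite index $e$ in the centralizer $C$ of $g$. Hence
\[
\langle g\rangle=\{g^jh^e:0\le j<e,\ h\in C\}
\]
is definable, and so is $|\lambda|^{\Z}$. Two multiplicatively independent cyclic subgroups of $\R_{>0}$ together define $\Z$ by \cite[Theorem 1.3]{H}. So there is $\rho>1$ such that every eigenvalue of every element of $G$ has absolute value in $\rho^{\Q}$.

Let $K\subseteq\R$ be the field generated by $\rho$ and the entries of $G$. As $K$ is finitely generated, $K^\times$ is free abelian modulo torsion. So $K\cap\rho^{\Q}$ is cyclic. If $\lambda$ is an eigenvalue of $g\in G$, then $|\lambda|^2$ is an eigenvalue of $g\otimes g$ and has degree $d\le n^2$ over $K$. A power of $|\lambda|^2$ lies in $K$, so all its conjugates over $K$ have the same absolute value. Taking the norm gives $|\lambda|^{2d}\in K$. Thus the numbers $\log|\lambda|$ all lie in one cyclic subgroup of $\R$.

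On the other hand, Benoist \cite{Ben} shows that the Jordan projections of a Zariski dense subgroup of a connected semisimple real linear group generate a dense subgroup of the Cartan subspace. Apply this to a subgroup of finite index in $G$. The numbers $\log|\lambda|$ are the values of the restricted weights of $\R^n$ on the Jordan projections. Some weight is nonzero, because the Zariski closure is not compact. So these numbers generate a dense subgroup of $\R$, a contradiction.
\end{proof}

\noindent The simplest non-abelian case that our methods do not reach is the free group $G$ generated by a generic pair of elements of $\SU_3$. We do not know whether $(\Rb,G)$ defines $\Z$ for this group.

\end{document}
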